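\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence to Sub-Riemannian Brownian Motion]{An Elementary Proof of Convergence to Brownian Motion on Sub-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Gordina and Laetsch that a random walk following the Hamiltonian flow of a sub-Riemannian manifold $M$ converges to horizontal Brownian motion at the level of semigroups. Taylor's formula shows that the walk satisfies Dynkin's formula up to a small error, and one integration by parts turns this into convergence. No limit theorem for semigroups or processes is used. The convergence is uniform on $M$ and on bounded time intervals, and holds under a weaker form of the original assumption on the sub-Laplacian, which the Heisenberg group satisfies.
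\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the random walk of M.~Gordina and T.~Laetsch \cite{GL} on a sub-Riemannian manifold $M$. The walk follows a normal geodesic at speed $\eps$ for an exponential time, picks a new horizontal direction uniformly, and repeats. Their main result \cite[Theorem 4.9]{GL} says that its transition operators at time $t/\eps^2$ converge to $e^{t\cL}$, where $\cL$ is a sub-Laplacian. We give a direct proof of this result, which appears as Theorem \ref{thm.main} in Section \ref{s.conv}.

Geodesic approximations of Riemannian Brownian motion go back to E.~J{\o}rgensen \cite{Jo} and to the isotropic transport process of M.~Pinsky \cite{Pi}. The argument in \cite{GL} follows Pinsky's. It constructs a semigroup on $T^*M$ by perturbing the Hamiltonian flow, identifies this semigroup with the walk by computing resolvents, and then applies the singular perturbation theorem of T.~Kurtz \cite{Ku}, which carries out the passage to the limit. A second approach uses tightness and uniqueness for a martingale problem. Boscain, Neel and Rizzi \cite{BNR} use it to prove convergence in path space for sub-Riemannian walks with a deterministic time step; see also \cite{ABNR,HNSSW}, and \cite{MMP} for Finsler manifolds. A third approach, again for deterministic time steps, uses Chernoff's product formula \cite{SWW}.

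All of these arguments rest on a general limit theorem. The exponential clock causes a further difficulty: the position of the walk is not a Markov process, so the semigroup method has to carry the momentum along, and the momentum ranges over a non-compact set even when $M$ is compact.

Instead we work only with functions on $M$, and compare the position of the walk with the limit directly. Over one step, the mean error in Dynkin's formula is $O(\eps^3)$. There are $t/\eps^2$ steps on average, so the total error is $O(\eps)$. An exact identity, \eqref{e.identity} below, then expresses the distance to $e^{t\cL}$ in terms of this error. It requires no Markov property. Thus we need no semigroup on $T^*M$, correctors, Laplace inversion, Trotter--Kato theorem or tightness. From semigroup theory the argument takes only the rule for differentiating an orbit.

The ingredients are classical. Expanding spherical means is the usual first step for geodesic walks \cite{Jo,BNR}, and the summation over steps is the argument behind Wald's identity. The identity \eqref{e.identity} comes from the textbook proof of uniqueness of mild solutions \cite[Proposition II.6.4]{EN}, with the error term retained. Explicit error formulas were used to prove the Trotter--Kato theorem by Ito and Kappel \cite{IK}. What we add is the observation that these ingredients alone prove the theorem.

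We further mention two points about the statement. Our assumption on $\cL$ is implied by the one in \cite{GL} (Remark \ref{rem.GL}). Also, the $\sup$ norm in \cite{GL} cannot be taken over all initial momenta, since the walk may then travel a macroscopic distance in its first step. We prove uniformity over all starting points and all initial speeds of size $o(1/\eps)$, and Example \ref{ex.circle} shows that this range is optimal.

\section{Background and Notation}

\subsection{Sub-Riemannian basics}
Let $M$ be a connected smooth manifold, and let $\cH\subset TM$ be a smooth bracket generating sub-bundle of rank $m$ with a smooth inner product $\langle\cdot,\cdot\rangle$. The bundle map $\beta:T^*M\to\cH$ is determined by $\langle\beta(p),v\rangle=p(v)$ for $v\in\cH$.

Fix a \emph{compatible metric} $g$, that is, a Riemannian metric which restricts to $\langle\cdot,\cdot\rangle$ on $\cH$. Lengths and distances are measured with $g$ unless stated otherwise. We also write $g:TM\to T^*M$ for the map $v\mapsto g(v,\cdot)$, so that $\beta(g(v))=v$ for $v\in\cH$.

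The $\sup$ norm is denoted by $\|\cdot\|$. The closure of $C_c^\infty(M)$ in this norm is $C_0(M)$, the space of continuous functions vanishing at infinity.

\subsection{The Hamiltonian flow}
Let $\Phi$ be the flow on $T^*M$ of the Hamiltonian $H(x,p)=\frac12|\beta(p)|^2$, and let $\pi:T^*M\to M$ be the projection. The following is Assumption 2 of \cite{GL}.

\begin{assumption}\label{as.complete}
$M$ is complete for the Carnot--Carath\'eodory distance.
\end{assumption}

It implies that $\Phi$ is defined for all times \cite[Theorem 7.1]{St}, and is needed only so that the walk is defined.

\begin{nota}
For $v\in\cH_x$ we set $\gamma_v(r):=\pi\big(\Phi_r(x,g(v))\big)$.
\end{nota}

The map $(r,v)\mapsto\gamma_v(r)$ is smooth. By Hamilton's equations, the projection of a trajectory has velocity $\beta(p)$ when the momentum is $p$, and $H$ is conserved. Hence $\dot\gamma_v(0)=v$, and $\gamma_v$ has constant speed $|v|$.

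\section{The horizontal sub-Laplacian and the Heisenberg group}

In this section we recall the operator $\cL$ and state what is assumed about it.

\subsection{Spherical means}
Let $\U_x$ be the uniform probability measure on the unit sphere of $\cH_x$.

\begin{df}
For $h\in C_c^\infty(M)$, the \emph{spherical means} and the \emph{horizontal sub-Laplacian} of $h$ are
\[
A_rh(x):=\int h(\gamma_v(r))\,\U_x(dv),\qquad
\cL h(x):=\int (h\circ\gamma_v)''(0)\,\U_x(dv).
\]
\end{df}

This is the operator $\cL$ of \cite[Definition 3.2]{GL}. The next lemma is proved in Section \ref{ss.taylor}.

\begin{lem}\label{lem.taylor}
If $h\in C_c^\infty(M)$, then $\cL h\in C_c^\infty(M)$, and there is a constant $C$ such that
\[
\Big\|A_rh-h-\frac{r^2}{2}\cL h\Big\|\leqslant Cr^3\qquad\text{for all } r\geqslant0.
\]
\end{lem}

\subsection{The limiting semigroup}

\begin{assumption}\label{as.core}
$e^{t\cL}$ is a strongly continuous contraction semigroup on $C_0(M)$ whose generator is the closure of $\cL|_{C_c^\infty(M)}$.
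\end{assumption}

We keep the name $\cL$ for the generator and denote its domain by $\cD$. Thus $C_c^\infty(M)$ is dense in $\cD$ for the graph norm $\|h\|+\|\cL h\|$. For $h\in\cD$ we have $e^{t\cL}h\in\cD$ and, in the $\sup$ norm,
\begin{equation}\label{e.orbit}
\frac{d}{dt}e^{t\cL}h=\cL e^{t\cL}h=e^{t\cL}\cL h;
\end{equation}
see \cite[Lemma II.1.3]{EN}.

\begin{rem}\label{rem.GL}
Assumption 1 of \cite{GL} is that the Feller semigroup $e^{t\cL}$ has resolvents $G_\lambda=\int_0^\infty e^{-\lambda t}e^{t\cL}dt$, $\lambda>0$, which map $C_c^\infty(M)$ into itself. This implies Assumption \ref{as.core}. Indeed, $G_1$ maps $C_0(M)$ continuously onto the domain of the generator with its graph norm. So $G_1C_c^\infty(M)$ is dense in the domain, and by hypothesis it is contained in $C_c^\infty(M)$.\footnote{The same holds if $e^{t\cL}$ is given only as the transition semigroup of the $\cL$-diffusion. Dynkin's formula gives $\|e^{t\cL}h-h\|\leqslant t\|\cL h\|$ on $C_c^\infty(M)$, so the orbit of every $h\in C_0(M)$ is norm continuous. The hypothesis gives $G_\lambda C_0(M)\subset C_0(M)$, hence $e^{t\cL}h=\lim_n(\frac nt G_{n/t})^nh\in C_0(M)$. By Dynkin's formula again, the generator on $C_0(M)$ extends $\cL$.}
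\end{rem}

\subsection{An example: the Heisenberg group}
This example is not used in the proof. Give $\mathbb{R}^3$ the product
\[
(x,y,z)\star(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\big).
\]
Let $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$ span $\cH$, and let $g$ make $X,Y,\partial_z$ orthonormal. Then $\cL=\frac12(X^2+Y^2)$ \cite[Section 3.3]{GL}, and $e^{t\cL}h(q)=\E\,h(q\star W_t)$, where $W_t$ is a planar Brownian motion together with its L\'evy area. Since $W_t$ has a positive density, $G_\lambda$ does not preserve compact support.

Assumption \ref{as.core} nevertheless holds. The product is polynomial and $W_t$ has all moments, so $e^{t\cL}$ preserves the Schwartz space. The coefficients of $\cL$ are polynomial, so cutting off shows that the Schwartz space lies in the graph closure of $C_c^\infty(\mathbb{R}^3)$. Finally, an invariant subspace of the domain which is dense in $C_0$ is dense for the graph norm \cite[Proposition II.1.7]{EN}.

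\section{Convergence and Random Walks}\label{s.conv}

We first show that an approximate Dynkin formula forces convergence to $e^{t\cL}$, and then apply this to the walk. The main result is Theorem \ref{thm.main}. Assumptions \ref{as.complete} and \ref{as.core} are in force throughout.

\subsection{Convergence to the semigroup}
For a process $X$ in $M$ with continuous paths and a deterministic starting point $x$, define the \emph{Dynkin error}
\[
R_th:=\E\,h(X_t)-h(x)-\int_0^t\E\,\cL h(X_s)\,ds,\qquad h\in\cD.
\]

\begin{thm}\label{thm.stable}
Let $X^n$ be such processes, with starting points $x_n$ and Dynkin errors $R^n$. Fix $t_*>0$, and suppose that
\[
\delta_n(h):=\sup_{t\leqslant t_*}|R^n_th|\longrightarrow0\qquad\text{for every } h\in C_c^\infty(M).
\]
Then $\sup_{t\leqslant t_*}\big|\E f(X^n_t)-e^{t\cL}f(x_n)\big|\to0$ for every $f\in C_0(M)$.
\end{thm}

\begin{proof}
Each $\delta_n$ is a seminorm on $\cD$, and
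\begin{equation}\label{e.graph}
\delta_n(h)\leqslant2\|h\|+t_*\|\cL h\|.
\end{equation}
By Assumption \ref{as.core}, it follows that $\delta_n(h)\to0$ for every $h\in\cD$.

By density we may take $f\in C_c^\infty(M)$, so that $\cL f\in\cD$. Fix $t$, drop the index $n$, and put $\phi_s:=e^{(t-s)\cL}\cL f$. Then $\partial_s\phi_s=-\cL\phi_s$ by \eqref{e.orbit}, and the product rule gives
\[
\frac{d}{ds}\int_0^s\E\,\phi_s(X_r)\,dr
=\E\,\phi_s(X_s)-\int_0^s\E\,\cL\phi_s(X_r)\,dr
=\phi_s(x)+R_s\phi_s .
\]
Integrate over $0\leqslant s\leqslant t$. The left side yields $\int_0^t\E\,\cL f(X_r)\,dr=\E f(X_t)-f(x)-R_tf$, while $\int_0^t\phi_s(x)\,ds=e^{t\cL}f(x)-f(x)$. Therefore
\begin{equation}\label{e.identity}
\E f(X_t)-e^{t\cL}f(x)=R_tf+\int_0^tR_s\big(e^{(t-s)\cL}\cL f\big)\,ds .
\end{equation}
For the process $X^n$ and all $t\leqslant t_*$, the right side is bounded in absolute value by
\[
\delta_n(f)+\int_0^{t_*}\delta_n\big(e^{s\cL}\cL f\big)\,ds .
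\]
The integrand tends to $0$ for each $s$. By \eqref{e.graph} it is continuous in $s$ and at most $2\|\cL f\|+t_*\|\cL^2f\|$. Dominated convergence completes the proof.
\end{proof}

\subsection{The sub-Riemannian random walk}
Let $0<\eps\leqslant1$ and $(x,p)\in T^*M$. Let $e_1,e_2,\dots$ be independent exponential random variables of mean $1$, and set $\tau_0:=0$ and $\tau_k:=e_1+\dots+e_k$. Starting from $x_0:=x$ and $v_0:=\beta(p)$, define
\[
\xi^\eps_s:=\gamma_{v_k}\big(\eps(s-\tau_k)\big)\quad\text{for }\tau_k\leqslant s\leqslant\tau_{k+1},
\qquad x_{k+1}:=\xi^\eps_{\tau_{k+1}} .
\]
For $k\geqslant1$ the direction $v_k$ is uniform on the unit sphere of $\cH_{x_k}$. More precisely, given $\cF_k:=\sigma(e_1,\dots,e_k,v_1,\dots,v_{k-1})$, the variables $v_k$ and $e_{k+1}$ are independent and $v_k$ has law $\U_{x_k}$.

The process $\xi^\eps$ is the position of the walk of \cite{GL}, whose transition operators act on functions on $M$ by
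\[
T^\eps_sf(x,p):=\E f(\xi^\eps_s).
\]

\begin{thm}\label{thm.dynkin}
For every $h\in C_c^\infty(M)$ there is a constant $C_h$ such that, for all $0<\eps\leqslant1$, $t\geqslant0$ and $(x,p)\in T^*M$,
\[
\Big|T^\eps_{t/\eps^2}h(x,p)-h(x)-\int_0^tT^\eps_{s/\eps^2}\cL h(x,p)\,ds\Big|
\leqslant C_h\,\eps\,\big(1+|\beta(p)|+t\big).
\]
\end{thm}

We postpone the proof to Section \ref{ss.dynkin} and deduce the main theorem.

\begin{thm}\label{thm.main}
For every $f\in C_0(M)$, and in particular for every $f\in C_c^\infty(M)$,
\[
\lim_{\eps\to0}T^\eps_{t/\eps^2}f=e^{t\cL}f .
\]
More precisely, if $t_*>0$ and $\rho_\eps\geqslant0$ satisfies $\eps\rho_\eps\to0$, then
\[
\lim_{\eps\to0}\ \sup_{t\leqslant t_*}\ \sup_{\substack{(x,p)\in T^*M\\ |\beta(p)|\leqslant\rho_\eps}}
\big|T^\eps_{t/\eps^2}f(x,p)-e^{t\cL}f(x)\big|=0 .
\]
\end{thm}

\begin{proof}
Take any sequence $\eps_n\to0$ and any initial conditions with $|\beta(p_n)|\leqslant\rho_{\eps_n}$. Let $X^n_t:=\xi^{\eps_n}_{t/\eps_n^2}$ be the corresponding rescaled walks. Theorem \ref{thm.dynkin} gives $\delta_n(h)\to0$ for $h\in C_c^\infty(M)$, so Theorem \ref{thm.stable} applies. The sequences were arbitrary, which gives the stated uniformity.
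\end{proof}

\begin{rem}
The first step enters the proof of Theorem \ref{thm.dynkin} only through its speed. Hence Theorem \ref{thm.main} also holds if that step follows the flow from $(x,p)$ rather than from $(x,g(\beta(p)))$. This is the process in \cite[Theorem 4.7]{GL}, with $\alpha=1/\eps$.
\end{rem}

\begin{example}\label{ex.circle}
The condition $\eps\rho_\eps\to0$ cannot be relaxed. Let $M=\mathbb{R}/2\pi\mathbb{Z}$ and $\cH=TM$, so that $\cL=d^2/dx^2$ and all assumptions of \cite{GL} hold. Take $f=\cos$, $t>0$, $c>0$ and $u=t/\eps^2$. The displacement after time $\tau_1$ is symmetric, so conditioning on $\tau_1$ gives
\[
T^\eps_uf(0,c/\eps)=e^{-u}\cos(cu)+\int_0^ue^{-a}\cos(ca)\,T^\eps_{u-a}f(0,1)\,da .
\]
By Theorem \ref{thm.main} and dominated convergence, this tends to $e^{-t}/(1+c^2)$, whereas $e^{t\cL}f(0)=e^{-t}$.
\end{example}

\section{Proofs}

\subsection{The Proof of Theorem \ref{thm.dynkin}}\label{ss.dynkin}
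Let $C$ be at least as large as the constant in Lemma \ref{lem.taylor}, the norm $\|\cL h\|$, and the Lipschitz constants of $h$ and $\cL h$. Put $u:=t/\eps^2$ and
\[
Y_s:=h(\xi^\eps_s)-h(x)-\eps^2\int_0^s\cL h(\xi^\eps_r)\,dr .
\]
The quantity to be estimated is $|\E Y_u|$. The walk has speed $\eps|v_0|$ before $\tau_1$ and speed $\eps$ afterwards. Hence $Y_0=0$ and $s\mapsto Y_s$ is Lipschitz with constant $\Lambda:=C\eps(2+|v_0|)$.

Consider one step $\Delta_k:=Y_{\tau_{k+1}}-Y_{\tau_k}$ with $k\geqslant1$. By construction,
\[
\E\big[h(x_{k+1})-h(x_k)\,\big|\,\cF_k\big]=\int_0^\infty(A_{\eps a}h-h)(x_k)\,e^{-a}\,da .
\]
Since $\E e_1^2=2$ and $\E e_1^3=6$, Lemma \ref{lem.taylor} shows that this is within $6C\eps^3$ of $\eps^2\cL h(x_k)$. On the other hand,
\[
\Big|\eps^2\int_{\tau_k}^{\tau_{k+1}}\cL h(\xi^\eps_r)\,dr-\eps^2e_{k+1}\cL h(x_k)\Big|\leqslant\tfrac12C\eps^3e_{k+1}^2 ,
\]
so the conditional mean of the integral term is within $C\eps^3$ of the same number $\eps^2\cL h(x_k)$. Subtracting, we get
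\begin{equation}\label{e.step}
\big|\E[\Delta_k\,|\,\cF_k]\big|\leqslant7C\eps^3 .
\end{equation}

Now let $\sigma$ be the first of the times $\tau_k$ which exceeds $u$. Then
\[
Y_\sigma=Y_{\tau_1}+\sum_{k\geqslant1}\mathbf{1}_{\{\tau_k\leqslant u\}}\Delta_k .
\]
The $\tau_k$ form a Poisson process of rate $1$, so $\sum_{k\geqslant1}\mathbb{P}(\tau_k\leqslant u)=u$ and $\E(\sigma-u)=1$. The event $\{\tau_k\leqslant u\}$ belongs to $\cF_k$, and $|\Delta_k|\leqslant\Lambda e_{k+1}$, so the series converges absolutely in $L^1$. By \eqref{e.step} its expectation is at most $7C\eps^3u$ in absolute value. Thus
\[
|\E Y_u|\leqslant\E|Y_u-Y_\sigma|+\E|Y_{\tau_1}|+7C\eps^3u\leqslant2\Lambda+7C\eps t,
\]
which is the assertion with $C_h=7C$. \qed

\subsection{The Proof of Lemma \ref{lem.taylor}}\label{ss.taylor}
In a local orthonormal frame of $\cH$, the mean $A_rh(x)$ is an integral over the fixed sphere $S^{m-1}$, so it is smooth in $(r,x)$. At $r=0$ it equals $h(x)$, its first $r$-derivative is $\int dh(v)\,\U_x(dv)=0$ by the symmetry $v\mapsto-v$, and its second $r$-derivative is $\cL h(x)$. In particular $\cL h$ is smooth, and it vanishes off the support of $h$.

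Choose $r_0>0$ and a compact set $K$ containing every point within distance $r_0$ of the support of $h$. The curves defining $A_rh$ have unit speed, so $A_rh$ vanishes off $K$ for $0\leqslant r\leqslant r_0$. Hence $\partial_r^3A_rh$ is bounded on $[0,r_0]\times M$, and Taylor's formula gives the estimate for $r\leqslant r_0$. For $r\geqslant r_0$, the norm in question is at most $2\|h\|+\frac12r^2\|\cL h\|$, which is bounded by a constant times $r^3$. \qed

\end{document}
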